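\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\pf}{\noindent{\bfseries Proof. }}
\newcommand{\ov}{\overline}
\newcommand{\td}{\widetilde}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\La}{\Lambda}
\newcommand{\V}{\mc{V}}
\newcommand{\W}{\mc{W}}
\newcommand{\cR}{\mc{R}}
\newcommand{\cP}{\mc{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\agl}{\widehat{\mathfrak{gl}}}
\newcommand{\rU}{\mathring{U}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sK}{\mathsf{K}}
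\newcommand{\bl}{{\bm l}}
\newcommand{\bc}{{\bm c}}
\newcommand{\ket}[1]{\left|#1\right\rangle}

\begin{document}

\title[$R$ matrices of $q$-oscillator representations]
{A short proof of the spectral decomposition and the fusion construction for $q$-oscillator representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Kwon and Lee on $q$-oscillator representations of $U_q(\agl_n)$: the spectral decomposition of the normalized $R$ matrix, and the construction of irreducible representations by fusion. The eigenvalues of the $R$ matrix are read off from one commutation relation between $e_0$ and the raising operator of the Howe dual $U_q(\gl_2)$. No superalgebra, truncation functor or previously known spectral decomposition is used. The same relation holds for exterior powers, and this gives the correspondence with finite-dimensional representations, including the multiplicities.
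\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $U_q(\agl_n)$ be the quantum affine algebra of $\gl_n$. Its finite-dimensional irreducible representations are obtained from the fundamental ones as images of products of $R$ matrices \cite{Kas}, and the $R$ matrices of the fundamental representations were computed by Date and Okado \cite{DO}.

In \cite{KL}, Kwon and Lee establish a parallel theory for a family of infinite-dimensional representations. The fundamental objects are the $q$-oscillator representations $\W_l(z)$ $(l\in\Z)$, which also occur in the work of Kuniba \cite{Ku}. To compute the $R$ matrices, they construct representations of a quantum affine superalgebra and two truncation functors, control these functors by classical super duality, and transport the formula of Date and Okado through them. The method is extended to orthosymplectic types in \cite{KLO1} and streamlined in \cite{KLO2}.

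Our aim is to prove the main results of \cite{KL} directly, without leaving the oscillator representations.

These results are the following. As a $U_q(\gl_n)$-module, $\W_l\ot\W_m$ is the direct sum of irreducible modules $\V^{(l_1+t,l_2-t)}$ $(t\ge 0)$, where $l_1=\max\{l,m\}$ and $l_2=\min\{l,m\}$. The normalized $R$ matrix on $\W_l(z_1)\ot\W_m(z_2)$ is, up to a constant,
\begin{equation}\label{eq:main}
\cR_{l,m}(z)=\sum_{t\ge 0}\rho_t(z)\,\cP_t,\qquad
\rho_t(z)=\prod_{i=1}^{t}\frac{1-q^{d+2i}z}{z-q^{d+2i}},
\end{equation}
where $z=z_1/z_2$, $d=|l-m|$, and $\cP_t$ is a normalized projection onto the $t$-th component (Theorem \ref{thm:spectral} and Corollary \ref{cor:norm}). If $c_i/c_j\notin q^{|l_i-l_j|+2\N}$ for $i<j$, then the product of $R$ matrices
\[
\W_{l_1}(c_1)\ot\cdots\ot\W_{l_\ell}(c_\ell)\longrightarrow
\W_{l_\ell}(c_\ell)\ot\cdots\ot\W_{l_1}(c_1)
\]
has irreducible or zero image (Theorem \ref{thm:fusion}). The image is non-zero if at most $n-r$ of the $l_i$ are positive and at most $r$ are negative, where $r$ is the parameter in the definition of $\W_l$ (Theorem \ref{thm:mult}). We also recover the Kirillov-Reshetikhin type modules (Corollary \ref{cor:KR}) and the correspondence with finite-dimensional representations (Theorem \ref{thm:finite}).

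The proof of \eqref{eq:main} uses an action of $U_q(\gl_2)$ on $\bigoplus_{l,m}\W_l\ot\W_m$ which commutes with $U_q(\gl_n)$. Its raising operator $E$ does not commute with $e_0$, but the defect is simple. If $w$ lies in the $t$-th component and $k$ is the largest integer with $E^kw\neq0$, then
\[
E^{(k+1)}e_0w=(z_2-q^{-d-2t-2}z_1)\,GE^{(k)}w
\]
for an injective operator $G$ independent of $z_1,z_2$. The ratio $\rho_{t+1}/\rho_t$ is the quotient of two such linear factors. No highest weight vector of a tensor product has to be computed, and the signs of $l$ and $m$ play no role. Apart from the oscillator realization itself and basic facts on finite-dimensional representations, we quote two results, both also used in \cite{KL}: classical Howe duality \cite{Ho,KV} and the existence of the universal $R$ matrix \cite{Kas,Lu}.

Several ideas come from earlier work. The closest is that of Dalipi and Felder \cite{DF}, who express the $R$ matrix of two exterior powers in terms of the Howe dual $U_q(\gl_2)$ and relate it to the dynamical Weyl group; their proof takes the eigenvalues from \cite{DO}. Quantum Howe duality for symmetric powers is found in \cite{TL,Zh}, and an orthosymplectic oscillator version in \cite{BK}. Deriving a recursion for eigenvalues from the action of $e_0$ goes back to Jimbo \cite{Ji}. The proof of irreducibility in Section \ref{sec:fusion} is the argument of Kang, Kashiwara, Kim and Oh \cite{KKKO}, which is also the one invoked in \cite{KL}; we write it out for the present modules. Our contribution is Lemma \ref{lem:key} and its use. The results of \cite[Section 6]{KL} on superalgebras, which serve there as tools, and the computation of $\ell$-highest weights in \cite{KL} are neither used nor reproved.

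Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:howe} decomposes the tensor powers of the oscillator representation. Formula \eqref{eq:main} is proved in Section \ref{sec:R} and applied to fusion in Section \ref{sec:fusion}. Section \ref{sec:finite} makes the comparison with finite-dimensional representations.

\section{Preliminary}\label{sec:prelim}

\subsection{Notations}
Fix $n\ge4$ and $2\le r\le n-2$. We write
\begin{itemize}
\item[$\bullet$] $\Bbbk=\Q(q)$, $\N=\{1,2,\dots\}$, $[m]=(q^m-q^{-m})/(q-q^{-1})$, and $E^{(p)}=E^p/[p]!$,
\item[$\bullet$] $I=\{0,\dots,n-1\}$, with subscripts read modulo $n$,
\item[$\bullet$] $\de_1,\dots,\de_n$ for an orthonormal basis of the weight lattice $\Z^n$, and $\alpha_i=\de_i-\de_{i+1}$.
\end{itemize}
The algebra $U=U_q(\agl_n)$ has generators $e_i,f_i$ $(i\in I)$ and commuting invertible generators $t_1,\dots,t_n$. With $k_i=t_it_{i+1}^{-1}$, the relations are
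\[
t_je_it_j^{-1}=q^{(\de_j|\alpha_i)}e_i,\quad
t_jf_it_j^{-1}=q^{-(\de_j|\alpha_i)}f_i,\quad
[e_i,f_{i'}]=\de_{ii'}\frac{k_i-k_i^{-1}}{q-q^{-1}},
\]
and the quantum Serre relations of type $A_{n-1}^{(1)}$. The comultiplication is
\begin{equation}\label{eq:coprod}
\Delta(t_j)=t_j\ot t_j,\quad
\Delta(e_i)=e_i\ot k_i^{-1}+1\ot e_i,\quad
\Delta(f_i)=f_i\ot1+k_i\ot f_i.
\end{equation}
Omitting $e_0$ and $f_0$ gives the subalgebra $\rU=U_q(\gl_n)$. The algebra of \cite{KL} has one more central generator $q^c$. It acts by a scalar on each tensor product considered below, so we leave it out.

The corresponding generators of $U_q(\gl_\ell)$ are denoted by $E_a,F_a$ $(1\le a<\ell)$ and $T_a$ $(1\le a\le\ell)$. For $\la=(\la_1\ge\dots\ge\la_\ell)\in\Z^\ell$, let $L(\la)$ be its finite-dimensional irreducible module of highest weight $\la$.

\subsection{The representations $\W_l$}
Let $\mc D$ be the algebra generated by $x,y,q^{\pm\mu}$ with the relations
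\[
q^\mu x=qxq^\mu,\qquad q^\mu y=q^{-1}yq^\mu,\qquad xy=[\mu],\qquad yx=[\mu+1].
\]
It has two modules $\mc F^\pm$, each with basis $\ket{m}$ $(m\ge0)$:
\[
\begin{array}{llll}
\mc F^+: & \mu=m, & x\ket m=\ket{m+1}, & y\ket m=[m]\ket{m-1},\\[2pt]
\mc F^-: & \mu=-m-1,\ & x\ket m=-[m]\ket{m-1},\ & y\ket m=\ket{m+1}.
\end{array}
\]
Put $\W=(\mc F^-)^{\ot r}\ot(\mc F^+)^{\ot(n-r)}$, with basis $\ket{m_1,\dots,m_n}$. We call its $j$-th factor the \emph{site} $j$, and a subscript $j$ on an operator means that it acts there. For any non-zero scalars $\varepsilon_i$, Hayashi's formulas \cite{Ha}
\begin{equation}\label{eq:hayashi}
e_i\mapsto\varepsilon_i\,x_iy_{i+1},\qquad
f_i\mapsto\varepsilon_i^{-1}y_ix_{i+1},\qquad
t_j\mapsto q^{\mu_j}
\end{equation}
define a homomorphism $U\to\mc D^{\ot n}$. The choice $\varepsilon_0=z$, $\varepsilon_i=-1$ for $1\le i<r$, and $\varepsilon_i=1$ for $r\le i<n$ gives the module $\W(z)$ of \cite[Proposition 2.2]{KL}. It is the direct sum of the submodules $\W_l(z)$ $(l\in\Z)$ spanned by the basis vectors with
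\[
\sum_{j>r}m_j-\sum_{j\le r}m_j=l.
\]
We omit $z$ when only the action of $\rU$ matters, and we extend scalars when $z$ lies in a field larger than $\Bbbk$. Let $v_l\in\W_l$ be the basis vector whose only possibly non-zero entry is $m_{r+1}=l$ if $l\ge0$, and $m_r=-l$ if $l<0$.

\section{Howe duality for $q$-oscillator representations}\label{sec:howe}

\subsection{The action of $U_q(\gl_\ell)$}
Regroup $\W^{\ot\ell}$ as the tensor product, over the sites $j=1,\dots,n$, of the spaces $(\mc F^\pm)^{\ot\ell}$. Each of these is a $U_q(\gl_\ell)$-module by \eqref{eq:hayashi}: the generators $E_a$ and $F_a$ act as $x\ot y$ and $y\ot x$ in the factors $a,a+1$, and $T_a$ acts in the factor $a$ by $\ket m\mapsto q^{\pm m}\ket m$. By \eqref{eq:coprod}, $\W^{\ot\ell}$ becomes a $U_q(\gl_\ell)$-module. Its weight space of weight $(l_1,\dots,l_\ell)$ is $\W_{l_1}\ot\cdots\ot\W_{l_\ell}$.

For $\ell=2$, put $\sE=x\ot y$, $\sF=y\ot x$ and $\sK=q^\mu\ot q^{-\mu}$ in $\mc D\ot\mc D$. Then $E=E_1$, $F=F_1$ and $K=T_1T_2^{-1}$ act as
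\[
E=\sum_{j=1}^n\sE_j\sK_{j+1}^{-1}\cdots\sK_n^{-1},\qquad
F=\sum_{j=1}^n\sK_1\cdots\sK_{j-1}\sF_j,\qquad
K=\sK_1\cdots\sK_n.
\]
To describe the action of $U$, put
\[
\varphi=x\ot q^{-\mu},\qquad \varphi'=1\ot x,\qquad
\psi=y\ot q^{\mu},\qquad \psi'=1\ot y.
\]
On $\W(z_1)\ot\W(z_2)$ we have
\begin{equation}\label{eq:e}
e_i=\varepsilon_i(\varphi_i\psi_{i+1}+\varphi'_i\psi'_{i+1})\quad(i\ne0),\qquad
e_0=z_1\varphi_n\psi_1+z_2\varphi'_n\psi'_1.
\end{equation}
All our computations rest on the following relations in $\mc D\ot\mc D$:
\begin{equation}\label{eq:local}
\begin{aligned}
\sE\varphi&=q^{-1}\varphi\sE, &\quad \sE\varphi'&=q\varphi'\sE+\varphi, &\quad
\sE\psi&=\psi\sE-q^{-1}\psi'\sK^{-1}, &\quad \sE\psi'&=\psi'\sE,\\
\sK\varphi&=q\varphi\sK, & \sK\varphi'&=q^{-1}\varphi'\sK, &
\sK\psi&=q^{-1}\psi\sK, & \sK\psi'&=q\psi'\sK.
\end{aligned}
\end{equation}
Only the second and third are not immediate. They follow from $yx-qxy=q^{-\mu}$, because
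\[
\sE\varphi'-q\varphi'\sE=x\ot(yx-qxy),\qquad
\sE\psi-\psi\sE=(xy-q^{-1}yx)\ot yq^\mu.
\]

\begin{lem}\label{lem:commute}
The actions of $\rU$ and $U_q(\gl_\ell)$ on $\W^{\ot\ell}$ commute.
\end{lem}
\pf The assertion is clear for the generators $t_j$ and $T_a$. Since $E_a$ and $F_a$ involve only the factors $a$ and $a+1$, coassociativity reduces the rest to $\ell=2$. We compute in $(\mc D\ot\mc D)^{\ot n}$ and drop the scalars $\varepsilon_i$.

For $i\neq0$, the element $e_i$ commutes with $\sK_i\sK_{i+1}$, hence with the summands of $E$ for $j\ne i,i+1$. For the other two summands, \eqref{eq:local} gives
\[
[\sE_i\sK_{i+1}^{-1},e_i]=q^{-1}\varphi_i\psi'_{i+1}\sK_{i+1}^{-1}=-[\sE_{i+1},e_i].
\]
Thus $[E,e_i]=0$. Let $\omega$ be the automorphism $x\mapsto y$, $y\mapsto-x$, $\mu\mapsto-\mu-1$ of $\mc D$. Applying $\omega$ to every copy of $\mc D$ and exchanging the two factors of $\mc D\ot\mc D$ sends $E$ to $-E$ and $e_i$ to $-f_i$. Hence $[E,f_i]=0$. Finally, exchanging the two factors and reversing the order of the sites interchanges $E$ with $F$, and $e_i$ with $f_{n-i}$. So $F$ also commutes with $e_i$ and $f_i$.
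\qed

\subsection{Decomposition of $\W^{\ot\ell}$}
Let $\Pi_\ell$ be the set of $\la=(\la_1\ge\dots\ge\la_\ell)\in\Z^\ell$ with at most $n-r$ positive and at most $r$ negative entries. For $\la\in\Pi_\ell$, let $\V^\la$ be the irreducible $\rU$-module of highest weight
\[
\varpi_\la=-\ell(\de_1+\dots+\de_r)+\sum_{\la_a>0}\la_a\de_{r+a}+\sum_{\la_a<0}\la_a\de_{r-\ell+a}.
\]
These weights are pairwise distinct.

At $q=1$, our formulas give the usual commuting actions of $\gl_n$ and $\gl_\ell$ on a bosonic Fock space, up to the automorphism of $\gl_n$ given by the signs $\varepsilon_i$. Classical Howe duality \cite{Ho,KV} states that the space $\ov{H}{}^\la$ of $\gl_\ell$-highest weight vectors of weight $\la$ in this Fock space is an irreducible $\gl_n$-module of highest weight $\varpi_\la$ if $\la\in\Pi_\ell$, and is zero otherwise.

\begin{thm}\label{thm:howe}
As a $\rU\ot U_q(\gl_\ell)$-module,
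\[
\W^{\ot\ell}\cong\bigoplus_{\la\in\Pi_\ell}\V^\la\ot L(\la),
\]
and $\V^\la$ has the same character as $\ov{H}{}^\la$.
\end{thm}
\pf Let $H^\la\subset\W^{\ot\ell}$ be the $\rU$-submodule of $U_q(\gl_\ell)$-highest weight vectors of weight $\la$. Each $\rU$-weight space of $\W^{\ot\ell}$ is a finite-dimensional $U_q(\gl_\ell)$-module, so $\W^{\ot\ell}\cong\bigoplus_\la H^\la\ot L(\la)$. The joint character of $\W^{\ot\ell}$ and the characters of the $L(\la)$ are the classical ones. Hence ${\rm ch}\,H^\la={\rm ch}\,\ov{H}{}^\la$.

Let $\mc L$ be the span of the standard basis of $\W^{\ot\ell}$ over the local ring of $\Q[q]$ at $q=1$, and let $S\ne0$ be a submodule of $H^\la$. In each weight space, $S\cap\mc L$ is a direct summand of $\mc L$. Its reduction at $q=1$ is therefore a $\gl_n$-submodule of $\ov{H}{}^\la$ with the same character as $S$. This submodule is all of $\ov{H}{}^\la$, so $S=H^\la$. Thus $H^\la$ is irreducible when it is non-zero, and its character shows that it is $\V^\la$.
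\qed

\begin{rem}{\rm
For $\ell=1$, we see that $\W_l\cong\V^{(l)}$, with highest weight vector $v_l$. A tensor product of modules $\V^\la$ embeds in a tensor power of $\W$, so it is again a direct sum of such modules. This is the semisimplicity proved in \cite[Proposition 3.14]{KL}. In particular, every submodule of a tensor product of modules $\W_l(c)$ belongs to the category $\widehat{\mc O}_{\rm osc}$ of \cite{KL}.}
\end{rem}

\section{Normalized $R$ matrix}\label{sec:R}

\subsection{The operators $\cP_t$}\label{subsec:P}
Fix $l,m\in\Z$, and let $l_1,l_2,d$ be as in the introduction. Consider a direct sum of modules $L(\la)$ over $U_q(\gl_2)$. For $t\ge0$, put
\[
\la=(l_1+t,l_2-t),\qquad k=\la_1-l,\qquad k'=\la_1-m.
\]
Let $M_t$ and $M'_t$ be the weight spaces of weights $(l,m)$ and $(m,l)$ in the isotypic component of type $L(\la)$. The full weight spaces are $M=\bigoplus_tM_t$ and $M'=\bigoplus_tM'_t$. The operators $E^{(k)}$ and $E^{(k')}$ map $M_t$ and $M'_t$, respectively, bijectively onto the space of highest weight vectors of weight $\la$. Moreover,
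\begin{equation}\label{eq:kernel}
M\cap\ker E^{(k+1)}=\bigoplus_{s\le t}M_s,\qquad
M'\cap\ker E^{(k'+1)}=\bigoplus_{s\le t}M'_s.
\end{equation}
Define $\cP_t:M\to M'$ to be zero on $M_s$ for $s\ne t$, and to be the bijection $M_t\to M'_t$ determined by
\begin{equation}\label{eq:P}
E^{(k')}\cP_tw=E^{(k)}w\qquad(w\in M_t).
\end{equation}
Then \eqref{eq:main} defines an operator $\cR_{l,m}(z):M\to M'$ for $z\notin q^{d+2\N}$. If $l=m$, the $\cP_t$ are the projections onto the $M_t$, and so
\begin{equation}\label{eq:special}
\cR_{l,l}(1)={\rm id},\qquad \cR_{l,l}(q^{-2})=\cP_0.
\end{equation}

We apply this to $\W\ot\W$, where $M=\W_l\ot\W_m$ and $M'=\W_m\ot\W_l$. Since $r\ge2$ and $n-r\ge2$, Theorem \ref{thm:howe} gives
\[
M_t\cong M'_t\cong\V^{(l_1+t,l_2-t)}\qquad\text{for all }t\ge0.
\]
The maps $\cP_t$ are $\rU$-linear by Lemma \ref{lem:commute}.

\subsection{The commutation relation of $E$ and $e_0$}
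Put $A=\varphi_n\psi_1$, $B=\varphi'_n\psi'_1$ and $G=\varphi_n\psi'_1$, so that $e_0=z_1A+z_2B$ by \eqref{eq:e}. The operator $G=x_n\ot q^{-\mu_n}y_1$ is injective, because $x$ is injective on $\mc F^+$ and $y$ is injective on $\mc F^-$.

\begin{lem}\label{lem:key}
For $p\ge1$, we have on $\W(z_1)\ot\W(z_2)$
\[
E^{(p)}e_0=(q^{-p}z_1A+q^pz_2B)E^{(p)}+GE^{(p-1)}(z_2-q^{-2p}z_1K^{-1}).
\]
\end{lem}
\pf The summands of $E$ with $j<n$ involve the site $n$ only through $\sK_n^{-1}$, and those with $j>1$ do not involve the site $1$. Hence \eqref{eq:local} gives
\[
E\varphi_n=q^{-1}\varphi_nE,\quad E\varphi'_n=q\varphi'_nE+\varphi_n,\quad
E\psi_1=\psi_1E-q^{-1}\psi'_1K^{-1},\quad E\psi'_1=\psi'_1E.
\]
Taking products, we get
\[
EA=q^{-1}AE-q^{-2}GK^{-1},\qquad EB=qBE+G,\qquad EG=q^{-1}GE.
\]
We have $K^{-1}E=q^{-2}EK^{-1}$ and $[p+1]=q^{\pm p}+q^{\mp1}[p]$. Induction on $p$ now yields
\[
E^pA=q^{-p}AE^p-q^{-2p}[p]\,GE^{p-1}K^{-1},\qquad
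E^pB=q^pBE^p+[p]\,GE^{p-1},
\]
and the lemma follows on dividing by $[p]!$.
\qed

\subsection{Spectral decomposition}
We recall the universal $R$ matrix; see \cite[Section 7]{Kas}, and \cite[Chapters 4 and 32]{Lu}, where the generators are $k_ie_i$ and $f_ik_i^{-1}$. Let $U^{\ge0}$ and $U^{\le0}$ be the two Borel subalgebras of $U$. There are elements $\Theta_\beta\in U^{\le0}_{-\beta}\ot U^{\ge0}_\beta$, indexed by the elements $\beta=(\beta_i)_{i\in I}$ of the positive cone of the affine root lattice, with $\Theta_0=1\ot1$ and the following property. If $z$ is an indeterminate and $Y$ is a tensor product of modules $\W_m(b)$ with $b\in\Bbbk^\times$, then the formula
\begin{equation}\label{eq:univ}
\cR^{\rm univ}_Y(u\ot v)=q^{-({\rm wt}\,u|{\rm wt}\,v)}\sum_\beta\Theta_\beta(v\ot u)
\end{equation}
defines a $U$-linear map $\W_l(z)\ot Y\to Y\ot\W_l(z)$ over $\Bbbk(\!(z)\!)$, and
\begin{equation}\label{eq:hexagon}
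\cR^{\rm univ}_{Y\ot Y'}=(1\ot\cR^{\rm univ}_{Y'})(\cR^{\rm univ}_Y\ot1).
\end{equation}
The sum makes sense because the term $\Theta_\beta$ carries $z^{\beta_0}$ and the weights of $\W_l$ are bounded above. The map is non-zero, since the constant term of $\cR^{\rm univ}_Y(v_l\ot v)$ is a power of $q$ times $v\ot v_l$.

\begin{thm}\label{thm:spectral}
Let $\KK$ be a field containing $\Bbbk$, and let $z_1,z_2\in\KK^\times$ satisfy $z=z_1/z_2\notin q^{d+2\N}$. The $U$-linear maps
\[
\W_l(z_1)\ot\W_m(z_2)\longrightarrow\W_m(z_2)\ot\W_l(z_1)
\]
over $\KK$ are exactly the scalar multiples of $\cR_{l,m}(z)$.
\end{thm}
\pf Let $R$ be such a map. The $M_t$ are irreducible highest weight $\rU$-modules with distinct highest weights, so $R=\sum_t\gamma_t\cP_t$ with $\gamma_t\in\KK$. Fix $t$ and $0\ne w\in M_t$. Take $k,k'$ as in Section \ref{subsec:P}, and put
\[
\xi=q^{d+2t+2}=q^{2k+2+l-m}=q^{2k'+2+m-l}.
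\]
Apply Lemma \ref{lem:key} to $w$ with $p=k+1$. Apply it also to $\cP_tw$ with $p=k'+1$, where the roles of $z_1$ and $z_2$ are exchanged. By \eqref{eq:kernel} and \eqref{eq:P},
\begin{equation}\label{eq:two}
\begin{aligned}
E^{(k+1)}e_0w&=(z_2-\xi^{-1}z_1)\,GE^{(k)}w,\\
E^{(k'+1)}e_0\cP_tw&=(z_1-\xi^{-1}z_2)\,GE^{(k)}w.
\end{aligned}
\end{equation}
The case $p=k+2$ of the lemma gives $E^{(k+2)}e_0w=0$, that is, $e_0w\in\bigoplus_{s\le t+1}M_s$. On this subspace $E^{(k'+1)}R=\gamma_{t+1}E^{(k+1)}$, again by \eqref{eq:kernel} and \eqref{eq:P}.

Now apply $E^{(k'+1)}$ to the equation $Re_0w=\gamma_te_0\cP_tw$ and use \eqref{eq:two}. Since $GE^{(k)}w\neq0$, we obtain
\[
\gamma_{t+1}(z_2-\xi^{-1}z_1)=\gamma_t(z_1-\xi^{-1}z_2),
\qquad\text{that is,}\qquad
\gamma_{t+1}=\frac{1-\xi z}{z-\xi}\,\gamma_t.
\]
Therefore $R=\gamma_0\cR_{l,m}(z)$.

This applies in particular to the non-zero map $\cR^{\rm univ}_{\W_m(1)}$. So $\cR_{l,m}(z)$ is $U$-linear when $z_1=z$ is an indeterminate and $z_2=1$. The condition of $U$-linearity depends only on $z_1/z_2$, and on each weight space it is an identity of rational functions with poles in $q^{d+2\N}$. Hence it holds for all $z_1,z_2$ as in the statement.
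\qed\newline

Let $t_0=\min\{|l|,|m|\}$ if $lm>0$, and $t_0=0$ otherwise. In \cite{KL}, the normalized $R$ matrix $\cR^{\rm norm}_{(l,m)}$ is the multiple of the universal one that sends $v_l\ot v_m$ to $\rho_{t_0}(z)\,v_m\ot v_l$.

\begin{cor}[{\cite[Theorem 4.7]{KL}}]\label{cor:norm}
There is a constant $\kappa\in\Bbbk^\times$ such that
\[
\cR^{\rm norm}_{(l,m)}=\sum_{t\ge0}\ \prod_{i=1}^t\frac{1-q^{|l-m|+2i}z}{z-q^{|l-m|+2i}}\ \kappa^{-1}\cP_t .
\]
\end{cor}
\pf The vectors $v_l\ot v_m$ and $v_m\ot v_l$ are killed by $e_i$ for $i\ne0$, and have weight $\varpi_{(l_1+t_0,l_2-t_0)}$. So they are the highest weight vectors of $M_{t_0}$ and $M'_{t_0}$. Define $\kappa$ by $\cP_{t_0}(v_l\ot v_m)=\kappa\,v_m\ot v_l$, and apply Theorem \ref{thm:spectral}.
\qed\newline

The maps $\kappa^{-1}\cP_t$ are the normalized projections $\cP^{l,m}_t$ of \cite{KL}.

\section{Irreducible representations}\label{sec:fusion}

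\subsection{Fusion construction}
Let $X=\W_l(c)$ and $Y=\W_{m_1}(b_1)\ot\cdots\ot\W_{m_s}(b_s)$, where the parameters lie in $\Bbbk^\times$ and $c/b_j\notin q^{|l-m_j|+2\N}$. Moving $X$ past the factors of $Y$ by the maps $\cR_{l,m_j}(c/b_j)$ gives a $U$-linear map $R_{X,Y}:X\ot Y\to Y\ot X$.

\begin{lem}\label{lem:natural}
For every submodule $S\subset Y$, we have $R_{X,Y}(X\ot S)\subset S\ot X$.
\end{lem}
\pf Replace $c$ by an indeterminate $z$, and call the resulting map $R(z)$. By \eqref{eq:hexagon} and Theorem \ref{thm:spectral}, it is a scalar multiple of $\cR^{\rm univ}_Y$. Let $u\in X\ot S$. By \eqref{eq:univ}, the image of $R(z)u$ in $\Bbbk(z)\ot(Y/S)\ot X$ is zero. Since $R(z)u$ is regular at $z=c$, we may put $z=c$.
\qed\newline

Call a pair $\bl=(l_1,\dots,l_\ell)\in\Z^\ell$, $\bc=(c_1,\dots,c_\ell)\in(\Bbbk^\times)^\ell$ \emph{admissible} if $c_i/c_j\notin q^{|l_i-l_j|+2\N}$ for $i<j$. For such a pair, define
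\[
R_\bl(\bc):\W_{l_1}(c_1)\ot\cdots\ot\W_{l_\ell}(c_\ell)\longrightarrow
\W_{l_\ell}(c_\ell)\ot\cdots\ot\W_{l_1}(c_1)
\]
to be the identity if $\ell=1$, and $R_{X,Y}\circ(1\ot R_{\bl'}(\bc'))$ if $\ell\geq 2$. Here
\[
X=\W_{l_1}(c_1),\qquad Y=\W_{l_\ell}(c_\ell)\ot\cdots\ot\W_{l_2}(c_2),
\]
and a prime removes the first entry of a sequence. This is the product of $R$ matrices along a reduced word for the longest permutation, so it is the map used in \cite{KL} up to a non-zero constant. Let $\W(\bl,\bc)$ be its image. With $V=\W(\bl',\bc')\subset Y$, Lemma \ref{lem:natural} gives
\begin{equation}\label{eq:induct}
\W(\bl,\bc)=R_{X,Y}(X\ot V)\subset V\ot X.
\end{equation}

\begin{thm}[{\cite[Theorem 5.1]{KL}}]\label{thm:fusion}
For admissible $(\bl,\bc)$, the $U$-module $\W(\bl,\bc)$ is irreducible or zero.
\end{thm}
\pf We follow \cite{KKKO} and use induction on $\ell$. The case $\ell=1$ is part of Theorem \ref{thm:howe}. Let $\ell\ge2$, and let $S$ be a non-zero submodule of $\W(\bl,\bc)$. Then $V\ne0$, so $V$ is irreducible. Put
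\[
V'=\{\,v\in V\mid R_{X,Y}(X\ot v)\subset S\,\}.
\]
This subspace is stable under the $t_j^{\pm1}$. It is a submodule, because
\[
u\ot e_iv=e_i(u\ot v)-e_iu\ot k_i^{-1}v,\qquad
k_iu\ot f_iv=f_i(u\ot v)-f_iu\ot v.
\]

By \eqref{eq:special}, we have $R_{X,Y\ot X}=R_{X,Y}\ot1$. So Lemma \ref{lem:natural}, applied to $S\subset Y\ot X$, gives
\[
(R_{X,Y}\ot1)(X\ot S)\subset S\ot X.
\]
Write a non-zero element of $S$ as $\sum_iw_i\ot u_i$, with $w_i\in V$ and linearly independent $u_i\in X$. The last inclusion shows that every $w_i$ lies in $V'$. Hence $V'\neq0$, so $V'=V$. Now \eqref{eq:induct} gives $S=\W(\bl,\bc)$.
\qed

\begin{rem}{\rm
If neither $c_1/c_2$ nor $c_2/c_1$ lies in $q^{|l-m|+2\N}$, then $\cR_{l,m}(c_1/c_2)$ is bijective, and so $\W_l(c_1)\ot\W_m(c_2)$ is irreducible. Thus generic irreducibility, which is an ingredient of the proof in \cite{KL}, is here a consequence.}
\end{rem}

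\subsection{Multiplicities and Kirillov-Reshetikhin type modules}
The operators of Section \ref{subsec:P} are defined by the action of $U_q(\gl_2)$ alone. Using the subalgebra generated by $E_a,F_a,T_a^{\pm1},T_{a+1}^{\pm1}$ for the $R$ matrix in positions $a,a+1$, we can therefore form the product $R_\bl(\bc)$ on any $L(\la)$. This gives a linear map of weight spaces
\[
\Phi_\la(\bl,\bc):L(\la)_{(l_1,\dots,l_\ell)}\longrightarrow L(\la)_{(l_\ell,\dots,l_1)},
\]
which does not depend on $n$ or $r$. Let $\bl^+$ be the decreasing rearrangement of $\bl$.

\begin{thm}\label{thm:mult}
For admissible $(\bl,\bc)$, we have as a $\rU$-module
\[
\W(\bl,\bc)\cong\bigoplus_{\la\in\Pi_\ell}\V^\la\ot{\rm Im}\,\Phi_\la(\bl,\bc).
\]
The map $\Phi_{\bl^+}(\bl,\bc)$ is non-zero. In particular, $\W(\bl,\bc)$ is irreducible whenever $\bl^+\in\Pi_\ell$.
\end{thm}
\pf Under the isomorphism of Theorem \ref{thm:howe}, the map $R_\bl(\bc)$ is $\bigoplus_\la1\ot\Phi_\la(\bl,\bc)$. This proves the decomposition. In $L(\bl^+)$, every permutation of $\bl$ is an extremal weight, so its weight space is killed by $E_a$ or by $F_a$ for each $a$. Each factor of $\Phi_{\bl^+}(\bl,\bc)$ therefore meets only the component $t=0$, where it is the bijection $\cP_0$.
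\qed\newline

The last assertion is \cite[Theorem 5.2]{KL}.

\begin{cor}[{\cite[Theorem 5.4]{KL}}]\label{cor:KR}
Let $\bl=(l,\dots,l)\in\Z^\ell$ and $\bc=c\,(q^{2-2\ell},\dots,q^{-2},1)$ with $c\in\Bbbk^\times$. Then $\W(\bl,\bc)\cong\V^\bl$ as a $\rU$-module if $\bl\in\Pi_\ell$, and $\W(\bl,\bc)=0$ otherwise.
\end{cor}
\pf We show by induction on $\ell$ that all $E_a$ kill $\W(\bl,\bc)$. For $a<\ell-1$, this follows from \eqref{eq:induct}. The last factor applied in $R_\bl(\bc)$ is $\cR_{l,l}(q^{-2})=\cP_0$ in positions $\ell-1,\ell$, and its image is killed by $E_{\ell-1}$. Thus $\W(\bl,\bc)\subset H^\bl$. The assertion follows from Theorems \ref{thm:howe} and \ref{thm:mult}.
\qed

\section{Comparison with finite-dimensional representations}\label{sec:finite}

Let $\td q=-q^{-1}$ and $N\ge3$. Replace $\mc F^\pm$ by the space with basis $\ket0,\ket1$, on which
\[
\mu\ket m=m\ket m,\qquad x\ket0=\ket1,\qquad y\ket1=\ket0,\qquad x\ket1=y\ket0=0.
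\]
Let $\La$ be its $N$-th tensor power. Formulas \eqref{eq:hayashi}, with $t_j\mapsto\td q^{\,\mu_j}$, $\varepsilon_0=z$ and the other $\varepsilon_i$ equal to $1$, make $\La$ a $U_{\td q}(\agl_N)$-module. It is the direct sum of the exterior powers $\La_l(z)$ $(0\le l\le N)$, on which $\sum_j\mu_j=l$. Let $U_q(\gl_\ell)$, with parameter $q$, act on $\La^{\ot\ell}$ as in Section \ref{sec:howe}, with $T_a$ acting as $q^\mu$ at each site. For a partition $\nu$ with $\nu_1\le N$, let $\td\V^\nu$ be the irreducible $U_{\td q}(\gl_N)$-module whose highest weight is the conjugate of $\nu$.

\begin{thm}\label{thm:finite}
Theorem \ref{thm:spectral} holds for $\La_l(z_1)\ot\La_m(z_2)$, with the same operator \eqref{eq:main}. Let $(\bl,\bc)$ be admissible, and let $h$ be an integer with $0\le l_a+h\le N$ for all $a$. Then the image $\td\W(\bl,\bc)$ of the product of $R$ matrices on $\La_{l_1+h}(c_1)\ot\cdots\ot\La_{l_\ell+h}(c_\ell)$ is irreducible, and as a $U_{\td q}(\gl_N)$-module
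\[
\td\W(\bl,\bc)\cong\bigoplus_{N-h\ge\la_1\ge\dots\ge\la_\ell\ge-h}\td\V^{\la+(h^\ell)}\ot{\rm Im}\,\Phi_\la(\bl,\bc).
\]
\end{thm}
\pf The preceding proofs use the oscillators in four places, which we check in turn.

(1) Put $\varphi=x\ot\td q^{\,-\mu}$ and $\psi=y\ot\td q^{\,\mu}$, and keep $\varphi',\psi',\sE,\sF,\sK$ as before. Then \eqref{eq:e} holds, and so does \eqref{eq:local}. Indeed, $\sE\varphi=\varphi\sE=0$, and
\[
\sE\varphi'-q\varphi'\sE=x\ot(yx-qxy)=\varphi,\qquad
\sE\psi-\psi\sE=(\td q\,xy-yx)\ot y=-q^{-\mu}\ot y=-q^{-1}\psi'\sK^{-1}.
\]
The remaining relations are immediate. Hence Lemma \ref{lem:key} holds.

(2) In Lemma \ref{lem:commute}, take for $\omega$ the automorphism $x\leftrightarrow y$, $\mu\mapsto1-\mu$. Combined with the exchange of factors, it fixes $E$ and sends $e_i$ to $f_i$.

(3) The joint character of $\La^{\ot\ell}$ is $\prod_{j,a}(1+u_jw_a)=\sum_\nu s_{\nu'}(u)s_\nu(w)$, by the dual Cauchy identity. Hence $\La^{\ot\ell}\cong\bigoplus_\nu\td\V^\nu\ot L(\nu)$, where $\nu$ runs over the partitions with at most $\ell$ parts and $\nu_1\le N$.

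(4) The operator $G$ is no longer injective. In the proof of Theorem \ref{thm:spectral}, however, we need only one $w\in M_t$ with $GE^{(k)}w\ne0$, and only when $M_{t+1}\ne0$. In that case $\la_1<N$ and $\la_2>0$. Let $v$ be the basis vector of $\La\ot\La$ which has $\ket1$ exactly at the sites $1,\dots,\la_a$ of the $a$-th factor $(a=1,2)$. Then $Ev=0$ and $Gv\ne0$, so we may choose $w$ with $E^{(k)}w=v$.

The proofs of Theorems \ref{thm:spectral}, \ref{thm:fusion} and \ref{thm:mult} now apply, using the universal $R$ matrix of $U_{\td q}(\agl_N)$. Finally, adding $(h^\ell)$ to $\la$ and $\bl$ only twists $L(\la)$ by a character, and does not change $\Phi_\la(\bl,\bc)$.
\qed

\begin{rem}{\rm
The first assertion recovers the formula of \cite{DO}. By Theorems \ref{thm:mult} and \ref{thm:finite}, the multiplicity of $\V^\la$ in $\W(\bl,\bc)$ equals that of $\td\V^{\la+(h^\ell)}$ in $\td\W(\bl,\bc)$ whenever both labels are defined, since each is the rank of $\Phi_\la(\bl,\bc)$. This is the correspondence between oscillator and finite-dimensional irreducible representations in \cite[Remark 5.3]{KL}.}
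\end{rem}

\end{document}
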